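\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\she}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\im}{\mathbf{i}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\Nf}{N^{\mathsf f}}
\newcommand{\es}{\mathsf{s}}
\newcommand{\ew}{\mathsf{w}}
\newcommand{\en}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fR}{\mathsf{R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cond}[theorem]{Condition}
\newtheorem{defin}[theorem]{Definition}
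\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[KPZ equation limit for arbitrary parameters and initial data]{KPZ equation limit of the stochastic higher spin six vertex model for arbitrary parameters and initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic six vertex model with arbitrary row and column rapidities converges to the KPZ equation as $q\downarrow1$. The rapidities may depend on $q$ in any way, and the vertex weights and densities may degenerate. By fusion, this covers the stochastic higher spin six vertex (SHS6V) model with arbitrary inhomogeneous integer spins. The convergence holds for measure valued initial data, and jointly for several initial data with a common noise. For the homogeneous SHS6V model under weakly asymmetric scaling, with any spins $I,J\ge1$, we find a necessary and sufficient condition on the initial data for convergence. This extends \cite[Theorem 1.6]{Lin20} and \cite[Theorem 1.1]{CGST20}.
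\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{KPZ equation and weak KPZ universality}\label{sec:kpz}
Let $\xi$ be a space-time white noise. The Kardar--Parisi--Zhang (KPZ) equation is
\begin{equation}\label{eq:kpz}
\partial_t\HH=\tfrac V2\partial_x^2\HH-\tfrac V2(\partial_x\HH)^2+\sqrt D\,\xi .
\end{equation}
Its Hopf-Cole solution is $-\log\she$, where $\she$ is the mild solution of the stochastic heat equation (SHE) $\partial_t\she=\frac V2\partial_x^2\she+\sqrt D\,\she\xi$. We call the SHE \emph{standard} if $V=D=1$.

We use the following facts about the standard SHE from \cite{CD15,AJRS22}. It has a Green function $\she(T,X|S,Y)$, which is continuous and strictly positive for $T>S$ and has the semigroup property. For bounded $T$ one has $\EE[\she(T,X|0,Y)^2]\le C\hk_T(X-Y)^2$, where $\hk_T(X)=(2\pi T)^{-1/2}e^{-X^2/2T}$. Let $\m$ be a nonzero measure with $\int e^{-sX^2}\m(dX)<\infty$ for all $s>0$. Then
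\[
\she^{\m}(T,X):=\int\she(T,X|0,Y)\,\m(dY)
\]
is the mild solution started from $\m$. It is continuous and strictly positive for $T>0$, and $\she^\m(T,X)dX\to\m$ vaguely as $T\downarrow0$. If the integrability condition fails, the solution explodes in finite time.

Weak KPZ universality predicts that growth models converge to \eqref{eq:kpz} when their asymmetry is sent to zero. For the asymmetric simple exclusion process (ASEP) this was proved in \cite{BG97} for near stationary data, in \cite{ACQ11} for step data, and in \cite{Par21} jointly for several H\"older continuous initial profiles. For the homogeneous stochastic six vertex model it was proved in \cite{CGST20}, for near stationary and for step data. The closest result to ours is \cite[Theorem 1.6]{Lin20}. It treats the homogeneous SHS6V model with fixed spins $I\ge2$, $J\ge1$ and near stationary data, which means that the exponentiated initial profile obeys exponential growth and H\"older bounds in every $L^n$. Other scalings of related models appear in \cite{CT17,Gho17} and, for one point distributions, in \cite{ABW21}. For the different problem of fixed asymmetry, see \cite{ACH24}.

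Each of these KPZ equation limits concerns one scaling of the weights and a restricted class of initial data. We show that for integer spins no particular scaling is needed: it is enough that $q\downarrow1$. In the scaling of \cite{Lin20} we also determine exactly which initial data lead to a limit.

\subsection{The SHS6V model and its inhomogeneous version}
Fix integers $I,J\ge1$, let $q>1$, $\nu=q^{-I}$ and $-q^{-(I+J-1)}<\alpha<0$. Each site of $\ZZ$ holds at most $I$ particles. A \emph{sweep} with parameter $\alpha$ visits the sites from left to right. A site that holds $m$ particles and receives $j\in\{0,1\}$ from the left keeps $m'$ and passes on $j'$ with probability $L_\alpha(m,j;m',j')$, where
\begin{equation}\label{eq:L}
\begin{aligned}
L_\alpha(m,0;m,0)&=1-L_\alpha(m,0;m-1,1)=\frac{1+\alpha q^m}{1+\alpha},\\
L_\alpha(m,1;m,1)&=1-L_\alpha(m,1;m+1,0)=\frac{\alpha+\nu q^m}{1+\alpha}.
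\end{aligned}
\end{equation}
One step of the SHS6V model of \cite{CP16} consists of $J$ sweeps with parameters $\alpha,\alpha q,\dots,\alpha q^{J-1}$, see \cite[Theorem 3.15]{CP16}. For bi-infinite data the process is the limit of left-finite ones \cite[Lemma 2.1]{Lin20}. The height function $\Nf$ is defined so that $\Nf(t,x)-\Nf(t,x-1)$ counts the particles at $x$, and $\Nf(t-1,x)-\Nf(t,x)$ counts those passing from $x$ to $x+1$ in step $t$. The value $\Nf(0,0)$ is an arbitrary real number and is part of the initial data. We interpolate $\Nf$ linearly.

We now describe the inhomogeneous stochastic six vertex model, compare \cite{BP18}. Its \emph{lines} are the columns $x\in\ZZ$, oriented north, and the rows $t\ge1$, oriented east. Each line $\ell$ has a rapidity $\theta_\ell>0$, and each edge $e$ carries $\eta_e\in\{0,1\}$ particles. A vertex receives particles from the south and west and emits the same number to the north and east. Let $\theta$ and $\theta'$ be the rapidities of its column and its row. A lone particle goes straight with probability $b_1$ if it comes from the south and $b_2$ if it comes from the west, and otherwise it turns. Here
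\begin{equation}\label{eq:b}
b_1=\frac{q(\theta-\theta')}{q\theta-\theta'},\qquad b_2=\frac{b_1}q .
\end{equation}
In the \emph{basic coupling}, all initial data use the same two Bernoulli variables at each vertex. Initial data are always independent of these variables.

We identify the vertex $(t,x)$ with the face to its northeast. \emph{Level} $t\ge0$ consists of the faces $(t,\cdot)$ and the vertical edges between them. Each edge has a left face $\fL$ and a right face $\fR$ with respect to its orientation. The height function satisfies $N(\fR)-N(\fL)=\eta_e$, and the initial data are the real numbers $N(0,\cdot)$. Higher spin models arise by grouping lines whose rapidities form geometric progressions (Proposition \ref{prop:fusion}). The groups may have different sizes.

\subsection{Result}
We begin with the setting of \cite{Lin20}. Fix $\rho\in(0,I)$ and $b\in(\frac{I+J-2}{I+J-1},1)$. \emph{Weakly asymmetric scaling} means $q=e^{\sqrt\ep}$ and $\frac{1+\alpha q}{1+\alpha}=b$. Set
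\begin{gather*}
\lambda=\frac{1+\alpha-q^\rho(\alpha+\nu)}{1+\alpha q^J-q^\rho(\alpha q^J+\nu)},\qquad
\mu=\frac{\alpha q^\rho(1-q^J)(1-\nu)}{(1+\alpha q^J-q^\rho(\alpha q^J+\nu))(1+\alpha-q^\rho(\alpha+\nu))},\\
V_*=\frac{(I+J)b-(I+J-2)}{I^2(1-b)},\qquad A=\frac{\rho(I-\rho)}I,\\
\HH_\ep(t,x)=\sqrt\ep\,\big(\Nf(\ep^{-2}t,\ep^{-1}x+\ep^{-2}\mu t)-\rho(\ep^{-1}x+\ep^{-2}\mu t)\big)-\ep^{-2}t\log\lambda .
\end{gather*}

\begin{theorem}\label{thm:hom}
Let $I,J\ge1$. Start the SHS6V model from arbitrary random initial data, and put $\n_\ep(dx)=e^{-\HH_\ep(0,x)}dx$. Under weakly asymmetric scaling, $\HH_\ep$ converges in law in $C((0,\infty)\times\RR)$ as $\ep\downarrow0$ if and only if
\begin{enumerate}
\item[(i)] $\n_\ep$ converges in law, in the vague topology, to an almost surely nonzero measure $\n$, and
\item[(ii)] for every $s>0$, the variables $\int e^{-sx^2}\n_\ep(dx)$ are tight as $\ep\downarrow0$.
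\end{enumerate}
The limit is then the Hopf-Cole solution of \eqref{eq:kpz} with $V=JV_*$, $D=AJV_*$ and $\she(0,\cdot)=\n$. If in addition $\HH_\ep(0,\cdot)$ converges in law in $C(\RR)$, the convergence holds in $C([0,\infty)\times\RR)$.
\end{theorem}

Near stationary data satisfy (ii) by their first moment bound, so Theorem \ref{thm:hom} contains \cite[Theorem 1.6]{Lin20}. The step data $\Nf(0,x)=I\max(x,0)-\ep^{-1/2}\log(A\ep^{-1/2})$ give $\n=\delta_0$, that is, the narrow wedge solution.

We turn to general parameters. Write $q=e^\ga$, and let the rapidities depend on $\ga$ in any way. Let $\theta_*>0$ be a reference rapidity. For each line $\ell$, and for $\ell=*$, define
\begin{equation}\label{eq:param}
\begin{gathered}
\rho^+_\ell=\frac{\theta_\ell}{1+\theta_\ell},\qquad\rho^-_\ell=\frac{\theta_\ell}{q+\theta_\ell},\qquad a^\pm_\ell=\ga(\rho^\pm_\ell-\rho^-_*),\\
\sigma_\ell=a^+_\ell-a^-_\ell,\qquad\tau_\ell=\sigma_\ell(a^+_\ell+a^-_\ell-\sigma_*),\qquad\psi_\ell=\frac{q+\theta_\ell}{q(1+\theta_\ell)} .
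\end{gathered}
\end{equation}
Let $\bar a=\sup_\ell|a_\ell^\pm|$, so that $\bar a\le\ga$.

\begin{cond}\label{cond}
The column rapidities are larger than $\theta_*$ and the row rapidities are smaller. The sum of $|\tau_\ell|$ diverges over the rows, over the columns $x>0$, and over the columns $x\le0$.
\end{cond}

This puts no restriction on any finite part of the lattice, where the existence of $\theta_*$ is equivalent to $b_1,b_2\in(0,1)$. The divergence ensures that the coordinates below fill a half plane. It is automatic for periodic rapidities.

Let $X$, $T$ and $\log\psi$ be the functions on faces that vanish at $(0,0)$ and increase by $\sigma_\ell$, $\tau_\ell$ and $\log\psi_\ell$ from the left to the right of each line $\ell$. The \emph{microscopic Hopf-Cole transform} and its initial measure are
\begin{equation}\label{eq:Z}
Z=\frac{q^{-N}}\psi,\qquad
\m_\ga=\frac{\ga(q-1)}2\sum_{x\in\ZZ}\frac{\eta_x+\theta_x(1-\eta_x)}{q+\theta_x}\,Z(0,x-1)\,\delta_{X(0,x)},
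\end{equation}
where $\theta_x$ and $\eta_x$ are the rapidity and initial occupation of column $x$. We write $Z\Rightarrow\she$ if there are random continuous functions $\widetilde Z$ that converge to $\she$ in law in $C((0,\infty)\times\RR)$ and satisfy
\[
\sup\big\{|Z(f)-\widetilde Z(T_f,X_f)|:f\text{ a face},\ (T_f,X_f)\in\KK\big\}\to0\quad\text{in probability}
\]
for every compact $\KK\subset(0,\infty)\times\RR$. One can then always take $\widetilde Z$ to be a local average of $Z$ at scale $\ga$.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and run finitely many random initial data under the basic coupling. Suppose that as $\ga\downarrow0$ their measures $(\m^i_\ga)_i$ converge jointly in law, in the vague topology, to almost surely nonzero measures $(\m^i)_i$. Suppose also that for each $i$ and each $s>0$,
\begin{equation}\label{eq:growth}
\int\exp\big(-s\min(X^2,|X|/\bar a)\big)\,\m^i_\ga(dX)\quad\text{is tight as }\ga\downarrow0 .
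\end{equation}
Then $(Z^i)_i\Rightarrow(\she^{\m^i})_i$. All the limits are driven by the same white noise, which is independent of $(\m^i)_i$.
\end{theorem}

Given $S\ge0$ and $Y\in\RR$, let $t(S)$ be the first level containing a face with $|X|\le\ga^2$ and $T\ge S$. Pick a face of this level whose coordinate $X$ is nearest to $Y$. Start the model on this level, empty to the left of that face and full to its right, with $Z=\ga^{-1}$ at the face. Call the result $Z^{S,Y}$.

\begin{cor}\label{cor:green}
Assume Condition \ref{cond}. Under the basic coupling, any finitely many of the fields $Z^{S,Y}$ converge jointly, in the above sense on $\{T>S\}$, to the Green functions $\she(\cdot,\cdot|S,Y)$ of one standard SHE.
\end{cor}

\begin{remark}
Theorem \ref{thm:main} needs no periodicity or averaging of the rapidities, and no bound on the spins. It allows $b_1\to0$ at any rate, where the model approaches ASEP. It allows $b_1\to1$ at any rate, which includes the weights of \cite{BG19} observed at longer times. The densities $\rho_\ell^\pm$ may tend to $0$ or $1$. Different lines of one lattice may be in different regimes.
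\end{remark}

\begin{remark}
We do not treat the model with $0<q,\nu<1$ and unbounded occupation numbers studied in \cite{CT17}, and we give no rate of convergence. The growth condition is shown to be necessary only in the setting of Theorem \ref{thm:hom}.
\end{remark}

\subsection{Method}
The proofs in \cite{CGST20,Lin20} identify the quadratic variation through a Bethe ansatz formula for two particles and its steepest descent analysis. Their moment bounds use that the weights and densities do not degenerate. We use neither ingredient.

We start from the four point relation of Borodin and Gorin \cite{BG19} and rewrite it as a transport equation for two nonnegative masses. One is carried by the particles and the other by the holes. The conditional variance of the noise at a vertex is an explicit multiple of the product of the two masses meeting there. This is a form of the two particle duality of \cite{Sch97,Lin19}. We test it against products of plane waves, which yields an exact analogue of Tanaka's formula. That one formula gives the moment bounds, identifies the quadratic variation, and shows that ordered configurations share their noise. The idea of obtaining the quadratic variation from a Tanaka formula for a two point motion comes from work on random walks in random environments \cite{DDP23,Par24}. Ordered configurations were used to match noises, by a different argument, in \cite{Par21}.

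Two more steps are needed. To pass from the masses to uniform control of $Z$, we bound $Z$ on both sides by smoother fields, obtained by appending a few noiseless lines to the lattice. To reach general initial data, we truncate the data in a way that lowers $Z$ pathwise, so that first moments control the error.

\subsection{Outline}
Section \ref{sec:model} constructs the model and recalls fusion. Section \ref{sec:hc} derives the exact identities, and Section \ref{sec:green} estimates the discrete Green function. Sections \ref{sec:tight} and \ref{sec:mart} prove convergence for localized initial data. Section \ref{sec:general} deduces Theorem \ref{thm:main} and Corollary \ref{cor:green}. Section \ref{sec:hom} proves Theorem \ref{thm:hom}.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm, and $p\ge2$ is arbitrary. All estimates are for $\ga$ small enough. The positive constants $C,c$ do not depend on $\ga$ or on the rapidities. They may depend on $p$, on a compact set and on the bounds assumed for the initial data. We order faces by $(t,x)\preceq(t',x')$ if $t\le t'$ and $x\le x'$. The position $(T_e,X_e)$ of an edge is that of the adjacent face to its east or north. Two scales are used throughout:
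\[
h_0=\ga^{11/10},\qquad h_1=\ga^{9/10}.
\]

\section{The bi-infinite model and fusion}\label{sec:model}
By \eqref{eq:param} and Condition \ref{cond}, we have $0<\sigma_\ell\le\ga^2/4$, $\sigma_*\le\bar a$ and $|\tau_\ell|\le3\bar a\sigma_\ell$. Moreover,
\begin{equation}\label{eq:signs}
a^-_\ell>0,\ a^+_\ell>\sigma_*\ \text{ for columns},\qquad a^-_\ell<0,\ a^+_\ell<\sigma_*\ \text{ for rows}.
\end{equation}
Hence $T$ is strictly increasing for $\preceq$. A \emph{down-right path} is a path of faces with steps east or south, and we identify it with the edges it crosses. It crosses every line from left to right. So $X$ increases along it, and
\begin{equation}\label{eq:cone}
|T_f-T_{f'}|\le3\bar a|X_f-X_{f'}|\qquad\text{for $f,f'$ on a common down-right path.}
\end{equation}
In particular, $T_f-T_{f'}>3\bar a|X_f-X_{f'}|$ implies $f'\preceq f$.

Fix $X$ and pick on each level the face nearest to $X$. Its time coordinate starts at $O(\ga|X|)$, moves in steps $O(\ga^3)$ and tends to infinity. Thus each point of a compact subset of $(0,\infty)\times\RR$ is within $\ga^2$ of a face.

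\begin{lemma}\label{lem:biinf}
Remove the initial particles at $x\le-n$. Almost surely, the state of each edge stabilizes as $n\to\infty$, which defines the bi-infinite model. If $\eta^1\le\eta^2$ on level $0$, then $\eta^1\le\eta^2$ on all edges.
\end{lemma}
\begin{proof}
Fix a row and its inputs from the south. With probability at least $1-b_1$, the Bernoulli variables at a vertex make its east output the same for both west inputs. We have $1-b_1=(q-1)\theta'/(q\theta_x-\theta')$ and $\sigma_x\le\ga q/\theta_x$. So Condition \ref{cond} gives
\begin{equation}\label{eq:coal}
\textstyle\sum_{x\le0}(1-b_1)=\infty\quad\text{along each row}.
\end{equation}
The first claim follows from the Borel--Cantelli lemma and induction on rows. For the second, two ordered inputs of a vertex are equal, or one of them is empty or full. In each case the outputs are ordered.
\end{proof}

The next statement is standard \cite{KR87,CP16}. We include a proof to fix the conventions.

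\begin{prop}\label{prop:fusion}
Let $\theta>0$. For $n\in\ZZ$ and $0\le j<I$, give column $In+j+1$ the rapidity $\theta q^{-j}$. For $n\ge0$ and $0\le j<J$, give row $Jn+j+1$ the rapidity $-\alpha\theta q^{j+1}$. Independently for each site of the SHS6V model, spread its initial particles over its block of $I$ columns, with probability proportional to the product of the rapidities of the occupied columns. Then $(N(Jt,Ix))_{t,x}$ has the law of $\Nf$.
\end{prop}
\begin{proof}
Call a law on a block exchangeable if it has the stated form given the number of particles. We claim that one row preserves exchangeability, conditionally on the horizontal input and output of the block. It suffices to check this for two adjacent columns, on the event that they emit exactly one particle to the north. If they received zero or two particles from the south, \eqref{eq:b} shows that the left column is $q$ times as likely to emit it as the right one. Next, $\theta(1-b_1)=\theta'(1-b_2)$ at each vertex, so the product Bernoulli law with odds $\theta_\ell$ is preserved. Subtracting the two cases already treated from this invariance gives the case of one incoming particle.

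Now let a block hold $m$ particles and consider a row of rapidity $-\alpha\theta q$. Suppose the horizontal input and output are both $0$. The particles end up packed to the left only if they were so before and all go straight. By the claim, the probability of output $0$ is therefore $\prod_{j<m}\frac{1+\alpha q^{j+1}}{1+\alpha q^j}$. The same argument for holes shows that input $1$ gives output $1$ with probability $\prod_{j<I-m}\frac{1+\alpha q^{j+1}}{q(1+\alpha q^j)}$. These are the weights \eqref{eq:L}. The other rows give the other sweeps.
\end{proof}

\section{Microscopic Hopf-Cole transform and Markov duality}\label{sec:hc}
Fix a vertex $v$. We denote its edges by $\es,\ew,\en,\ee$ and its faces by $SW,SE,NW,NE$. Let $\theta,c^\pm,\psi_c$ be the values of $\theta_\ell,a^\pm_\ell,\psi_\ell$ for its column, and $\theta',r^\pm,\psi_r$ those for its row. Let $\EE_v$ be the expectation over the Bernoulli variables at $v$. By \eqref{eq:param},
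\begin{equation}\label{eq:diffs}
\begin{aligned}
\kappa:=c^+-r^-&=\frac{\ga(q\theta-\theta')}{(1+\theta)(q+\theta')},&\qquad c^+-r^+&=\frac{\ga(\theta-\theta')}{(1+\theta)(1+\theta')},\\
c^--r^-&=\frac{\ga q(\theta-\theta')}{(q+\theta)(q+\theta')},& c^--r^+&=\frac{\ga(\theta-q\theta')}{(q+\theta)(1+\theta')}.
\end{aligned}
\end{equation}

\subsection{The discrete SHE}
The first lemma is the four point relation of \cite[Theorem 3.1]{BG19}, written for $Z$.

\begin{lemma}\label{lem:four}
The quantity
\begin{equation}\label{eq:four}
M_v:=(c^+-r^-)Z_{NE}-(c^+-r^+)Z_{SE}-(c^--r^-)Z_{NW}+(c^--r^+)Z_{SW}
\end{equation}
satisfies $\EE_vM_v=0$ and $|M_v|\le C\ga^2Z(v)$.
\end{lemma}
\begin{proof}
Let $Q=q^{-N}$. For $(\eta_\es,\eta_\ew)=(0,0),(1,1),(1,0),(0,1)$, the triple $(Q_{SE},Q_{NW},\EE_vQ_{NE})/Q_{SW}$ equals respectively
\[
(1,1,1),\qquad(q^{-1},q,1),\qquad(q^{-1},1,1-b_1+b_2),\qquad(1,q,1+b_1-b_2).
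\]
In each case $\EE_vQ_{NE}=b_1Q_{SE}+b_2Q_{NW}+(1-b_1-b_2)Q_{SW}$. For $Z$ the three coefficients become $b_1\psi_r$, $b_2/\psi_c$ and $(1-b_1-b_2)\psi_r/\psi_c$. Comparison with \eqref{eq:diffs} gives $M_v=\kappa(Z_{NE}-\EE_vZ_{NE})$. Finally, $\kappa\le\ga$, and the possible values of $Z_{NE}$ differ by a factor at most $q$.
\end{proof}

For an edge $e$ of the line $\ell$ and for $a\in\RR$, set
\[
\omega^a_e=(a^+_\ell-a)Z_\fR-(a^-_\ell-a)Z_\fL .
\]
The choices $a=\ga(1-\rho_*^-)$ and $a=-\ga\rho_*^-$ give the \emph{particle mass} and the \emph{hole mass}
\begin{equation}\label{eq:PH}
P_e=\ga(q-1)\frac{\eta_e}{q+\theta_\ell}Z_\fL,\qquad H_e=\ga(q-1)\frac{\theta_\ell(1-\eta_e)}{q+\theta_\ell}Z_\fL .
\end{equation}
We call $a$ \emph{admissible} if it lies between these two values, and then $\omega^a\ge0$. The admissible values form an interval of length $\ga$ containing $0$. Note that $\m_\ga=\frac12\sum_e(P_e+H_e)\delta_{X_e}$, summed over level $0$. Writing $\sigma_e=\sigma_\ell$, we have
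\begin{equation}\label{eq:PHZ}
H_e-P_e=\ga(Z_\fR-Z_\fL),\qquad\rho^+_\ell P_e+(1-\rho^+_\ell)H_e=\sigma_eZ_\fL .
\end{equation}

\begin{lemma}\label{lem:path}
Let $f$ be a face on a bi-infinite down-right path, and let $\varphi\in C^1_c(\RR)$. With sums taken along the path,
\[
\ga Z(f)\le2\sum_{|X_e-X_f|\le2\ga}(P_e+H_e),\qquad
\Big|\sum_e\varphi(X_e)(H_e-P_e)\Big|\le C_\varphi\,\ga\sum_{\operatorname{dist}(X_e,\operatorname{supp}\varphi)\le1}(P_e+H_e).
\]
\end{lemma}
\begin{proof}
Follow the path from $f$ until $X$ has grown by $\ga$. If $Z$ stays above $Z(f)/2$, the second identity in \eqref{eq:PHZ} gives the first bound. Otherwise the first identity gives it. For the second bound, sum by parts with the first identity and then use the second.
\end{proof}

\subsection{One particle duality}
For any numbers $c^\pm,r^\pm,a$ with $\kappa\ne0$, the definition \eqref{eq:four} implies
\begin{equation}\label{eq:transport}
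\begin{aligned}
\kappa\,\omega^a_\en&=(c^+-r^+)\,\omega^a_\es+(c^+-c^-)\,\omega^a_\ew+(c^+-a)M_v,\\
\kappa\,\omega^a_\ee&=(r^+-r^-)\,\omega^a_\es+(c^--r^-)\,\omega^a_\ew+(a-r^-)M_v .
\end{aligned}
\end{equation}
By \eqref{eq:signs}, the coefficients of $\omega^a$ on the right are nonnegative. So in the mean, mass moves from inputs to outputs by a Markov kernel, and the total mass changes by $M_v$. A function $\phi$ on edges is \emph{harmonic} if at every vertex
\[
\kappa\phi(\es)=(c^+-r^+)\phi(\en)+(r^+-r^-)\phi(\ee),\qquad\kappa\phi(\ew)=(c^+-c^-)\phi(\en)+(c^--r^-)\phi(\ee).
\]
It is \emph{superharmonic} if these hold with $\ge$.

For $k\in\mathbb C$, let the plane wave $E_k$ be the function on faces with $E_k(0,0)=1$ and $(1+ka^+_\ell)E_k(\fR)=(1+ka^-_\ell)E_k(\fL)$ at each edge $e$. Let $\chi_k(e)$ be the reciprocal of this common value. Then
\begin{equation}\label{eq:chi}
\big(\chi_k(\es),\chi_k(\ew),\chi_k(\en),\chi_k(\ee)\big)=\frac{(1+kr^+,\ 1+kc^-,\ 1+kr^-,\ 1+kc^+)}{(1+kc^+)(1+kr^-)E_k(v)} ,
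\end{equation}
from which one reads off that $\chi_k$ is harmonic. \emph{Exploring} $v$ means replacing the consecutive edges $\ew,\es$ of a down-right path by $\en,\ee$. By \eqref{eq:transport} and \eqref{eq:chi}, this changes $\sum_e\omega^a_e\chi_k(e)$ by
\begin{equation}\label{eq:one}
\frac{1+ka}{(1+kc^+)(1+kr^-)E_k(v)}\,M_v .
\end{equation}

\subsection{Two particle duality}
Let $\eta^1\le\eta^2$ be two coupled configurations, possibly equal. Put
\[
O(e,e')=P^1_eH^2_{e'}+P^1_{e'}H^2_e,\qquad\Lambda^{12}_v=\EE_v[M^1_vM^2_v].
\]

\begin{lemma}\label{lem:two}
We have $\Lambda^{12}_v\ge0$. Let $\Phi(e,e')=\chi_{k_1}(e)\chi_{k_2}(e')$ with $|k_1|,|k_2|\le c/\ga$. Then
\begin{equation}\label{eq:tanaka}
\EE_v\big[\Phi(\en,\ee)O(\en,\ee)\big]-\Phi(\ew,\es)O(\ew,\es)=\big(1-k_1+k_2+\mathcal E_v\big)\,\Phi(\ew,\es)\,\Lambda^{12}_v,
\end{equation}
where $\mathcal E_v$ is deterministic and $|\mathcal E_v|\le C\ga(1+|k_1|+|k_2|)^2$.
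\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:cov}
\Lambda^{12}_v=\beta\,O(\ew,\es),\qquad\beta:=\frac{(q-1)(\theta-\theta')}{(1+\theta')(q+\theta)} .
\end{equation}
By the ordering, both sides vanish unless the two configurations have the same input, equal to $(1,0)$ or $(0,1)$. For the input $(\eta_\es,\eta_\ew)=(1,0)$,
\[
\Lambda^{12}_v=\Big(\frac{\kappa\psi_r}{\psi_c}\Big)^2(1-q^{-1})^2b_1(1-b_1)Z^1_{SW}Z^2_{SW}
=\frac{\ga^2(q-1)^3(\theta-\theta')}{(1+\theta')^2(q+\theta)^2}\cdot\frac{\theta'}q\,Z^1_{SW}Z^2_{SW}.
\]
This equals $\beta O(\ew,\es)$ by \eqref{eq:PH} and $Z_{NW}=\psi_rZ_{SW}$. For the input $(0,1)$, the variance factor is $(q-1)^2b_2(1-b_2)$ and $Z_{NW}=q\psi_rZ_{SW}$. Both sides are then given by the last expression with $\theta$ in place of $\theta'/q$.

The ordering also gives $P^1_eH^2_e=0$ on every edge. Hence $O(\en,\ee)=(P^1_\en+P^1_\ee)(H^2_\en+H^2_\ee)$, and likewise for the inputs. By \eqref{eq:transport} and \eqref{eq:cov}, $\EE_vO(\en,\ee)=(1+\beta)O(\ew,\es)$. By \eqref{eq:chi},
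\[
\frac{\Phi(\en,\ee)}{\Phi(\ew,\es)}=\Big(1-\frac{k_1(c^--r^-)}{1+k_1c^-}\Big)\Big(1+\frac{k_2(c^+-r^+)}{1+k_2r^+}\Big).
\]
By \eqref{eq:diffs}, $c^\pm-r^\pm=\beta(1+O(\ga))$ and $\beta\le C\ga$. Multiplying out gives \eqref{eq:tanaka}.
\end{proof}

\section{Integral formula and estimate of the Green function}\label{sec:green}
\subsection{Plane waves}
We use the parametrization $k=k(z)=(e^{\sigma_*z}-1)/\sigma_*$. For two faces $f,f'$ we write $\Delta X=X_f-X_{f'}$ and $\Delta T=T_f-T_{f'}$.

\begin{lemma}\label{lem:wave}
(a) For $|z|\le c/\bar a$,
\[
\log\frac{E_k(f)}{E_k(f')}=-z\Delta X+\frac{z^2}2\Delta T+O\big(\bar a|z|^3(|\Delta T|+\bar a|\Delta X|)\big).
\]
If $f'\preceq f$, the term $\bar a|\Delta X|$ can be omitted.

(b) Let $z=z_0+\im y$ with $z_0$ real, $|z_0|\le c/\ga$ and $|y|\le\pi/\sigma_*$. Put $k_0=k(z_0)$. There are numbers $0\le\varpi_\ell\le\exp(-c|\tau_\ell|\min(y^2,\ga^{-2}))$ such that for $f'\preceq f$,
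\[
\Big|\frac{E_k(f)}{E_k(f')}\Big|=\frac{E_{k_0}(f)}{E_{k_0}(f')}\prod_{\ell\text{ between }f'\text{ and }f}\varpi_\ell .
\]
Also $|1+kc^+|,|1+kr^-|\ge\frac12$ at every vertex, and $|1\pm kh_0|\ge c(1+h_0|y|)$.

(c) For $z=\im y$ and $f'\preceq f$, we have $|E_k(f)/E_k(f')-1|\le|y|(|\Delta X|+\sqrt{\Delta T})$.
\end{lemma}
\begin{proof}
(a) Fix a line and put $a(s)=(1-s)a^-_\ell+sa^+_\ell$. Then
\[
\log\frac{1+ka^-_\ell}{1+ka^+_\ell}+z\sigma_\ell
=\sigma_\ell\int_0^1\Big(\frac k{1+ks\sigma_*}-\frac k{1+ka(s)}\Big)ds
=\sigma_\ell k^2\int_0^1\frac{(a(s)-s\sigma_*)\,ds}{(1+ks\sigma_*)(1+ka(s))}.
\]
The numerator has constant sign by \eqref{eq:signs}, so the right side is $\frac12z^2\tau_\ell(1+O(\bar a|z|))$. Now sum over the lines between the two faces. The sum of $|\tau_\ell|$ equals $|\Delta T|$ if the faces are ordered, and is at most $3\bar a|\Delta X|$ otherwise.

(b) For real $|a|\le\ga$, put $\tilde a=a/(1+k_0a)$. Direct computation gives
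\[
\frac{|1+ka|^2}{(1+k_0a)^2}=1+\Theta\,\tilde a(\tilde a-\tilde\sigma_*),\qquad
\Theta=2e^{2\sigma_*z_0}\,\frac{1-\cos(\sigma_*y)}{\sigma_*^2}\asymp y^2 .
\]
This yields the lower bounds. The difference of $\tilde a(\tilde a-\tilde\sigma_*)$ between $a^+_\ell$ and $a^-_\ell$ is $(\tilde a^+_\ell-\tilde a^-_\ell)(\tilde a^-_\ell+(\tilde a^+_\ell-\tilde\sigma_*))$. It is comparable to $\tau_\ell$, because $a\mapsto\tilde a$ has derivative comparable to $1$ and the two summands have the same sign. A step east across a column or north across a row therefore contributes a factor with $\varpi_\ell^2\le1-c\Theta|\tau_\ell|/(1+\Theta\ga^2)$.

(c) With $w=e^{-\sigma_*z}$, the factor of a column is
\[
\frac{1+kc^-}{1+kc^+}=\frac{c^-}{c^+}+\frac{c^+-c^-}{c^+}\cdot\frac{\sigma_*w}{c^+-(c^+-\sigma_*)w},
\]
which is a probability generating function in $w$. Since $1+k(z)a=e^{\sigma_*z}(1+k(-z)(\sigma_*-a))$, the factor of a row is one in $w^{-1}$. Thus $E_k(f)/E_k(f')=\EE e^{-zS}$ for a random variable $S$. By (a), $S$ has mean $\Delta X$ and variance $\Delta T$.
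\end{proof}

\subsection{Integral formula}
Fix $x_0$ and consider the quadrant of faces $f\succeq(0,x_0)$. Its boundary $\partial$ is the down-right path through the faces $(t,x_0)$, $t\ge0$, and $(0,x)$, $x\ge x_0$.

Given a face $f=(t,x)$ of the quadrant, take the rectangle between $(0,x_0)$ and $f$. Append on its east side three columns with $(a^-,a^+)=(0,h_0)$. Continue $Z$ as a constant along the new part of level $0$, and into the other new faces by \eqref{eq:four} with $M_v=0$. Let $U^+(f)$ be the value at the new northeast corner. Define $U^-(f)$ in the same way, by appending on the north side three rows with $(a^-,a^+)=(-h_0,0)$. For vertices $v$ and edges $e$ of the original rectangle, set
\begin{equation}\label{eq:contour}
\phi^\pm_f(e)=\oint\frac{E_k(f)\chi_k(e)}{(1\pm kh_0)^3}\frac{dk}{2\pi\im},\qquad
G^\pm_a(f,v)=\oint\frac{(1+ka)\,E_k(f)/E_k(v)}{(1\pm kh_0)^3(1+kc^+)(1+kr^-)}\frac{dk}{2\pi\im}.
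\end{equation}
Outside the rectangle we set them to zero. The contour is the circle $k(z_0+\im y)$, $|y|\le\pi/\sigma_*$, on which $dk/(2\pi\im)=e^{\sigma_*z}dy/(2\pi)$. For every $|z_0|\le c/\ga$ it encloses the poles $-1/c^+$ and $-1/h_0$, and excludes $-1/r^-$ and $1/h_0$. The function $G_a^\pm$ is a smoothed inhomogeneous version of the discrete Riemann function of \cite{BG19}.

\begin{lemma}\label{lem:rep}
We have $\phi^\pm_f\ge0$, $\sum_{e\in\partial}\sigma_e\phi^\pm_f(e)\le1$, and
\begin{equation}\label{eq:rep}
U^\pm(f)=\sum_{e\in\partial}\omega^0_e\phi^\pm_f(e)+\sum_vG^\pm_0(f,v)M_v+\mathcal R^\pm(f).
\end{equation}
The remainder depends only on $Z|_\partial$ and satisfies $0\le\mathcal R^\pm(f)\le Z(t,x_0)+Z(0,x)$. Moreover,
\begin{equation}\label{eq:sandwich}
(1-C\ga^{1/10})\min_\pm U^\pm(f)\le Z(f)\le(1+C\ga^{1/10})\max_\pm U^\pm(f).
\end{equation}
If $\rho^-_*$ stays away from $0$ and $1$, then $U^\pm(f)=(1+O(\ga^{1/10}))Z(f)$.
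\end{lemma}
\begin{proof}
In the enlarged rectangle \eqref{eq:transport} still holds with nonnegative coefficients, since $\sigma_*\le h_0$. Let $\hat f$ be its northeast corner. The function $\phi=\oint E_k(\hat f)\chi_k\frac{dk}{2\pi\im}$ is harmonic and extends $\phi^\pm_f$. On an east output of the enlarged rectangle no pole is enclosed, so $\phi=0$. On the north output of column $j$ all poles are enclosed, and the residue at infinity gives $\phi=\frac1{c^+_j}\prod_{i>j}\frac{c^-_i}{c^+_i}$. Hence $\phi\ge0$ everywhere.

The sum of $\omega^0\phi$ over the outputs telescopes to $U^\pm(f)-\varkappa Z(t,x_0)$, where $\varkappa=\prod_ic^-_i/c^+_i\ge0$. By \eqref{eq:one}, it also equals the sum of $\omega^0\phi$ over the inputs plus $\sum_vG^\pm_0M_v$. This gives \eqref{eq:rep}, where $\mathcal R^\pm$ collects $\varkappa Z(t,x_0)$ and the three new inputs. The same identity for $Z\equiv1$ reads $\varkappa+\sum_{\text{inputs}}\sigma_e\phi(e)=1$, which gives the two stated bounds.

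For admissible $a$, \eqref{eq:transport} shows that $\omega^a\ge0$ on all new edges. Consider one of the three steps from $f$ to $\hat f$, from a value $Z_{\rm old}$ to a value $Z_{\rm new}$. The inequality $\omega^a\ge0$ on the edge crossed reads
\[
h_0Z_{\rm new}\pm a(Z_{\rm old}-Z_{\rm new})\ge0,
\]
with the sign $+$ for columns and $-$ for rows. One of the values $a=\ga/2$ and $a=-\ga/2$ is admissible. It gives $Z_{\rm old}\ge(1-2h_0/\ga)Z_{\rm new}$ for one of the two enlargements, and $Z_{\rm old}\le(1+2h_0/\ga)Z_{\rm new}$ for the other. This proves \eqref{eq:sandwich}. For the last claim, both $a=c\ga$ and $a=-c\ga$ are admissible.
\end{proof}

\subsection{Estimate}
\begin{lemma}\label{lem:llt}
Let $a$ be admissible. Put $T=T_f-T_v$ and $X=X_f-X_v$. If $T\ge h_1^2$, then
\begin{equation}\label{eq:llt}
|G^\pm_a(f,v)-\hk_T(X)|\le C\ga T^{-1}e^{-|X|/\sqrt T}.
\end{equation}
The same holds for $\phi^\pm_f(e)$, with $e$ in place of $v$. Without any assumption on $T$, we have $\phi^\pm_f\le C/h_0$.
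\end{lemma}
\begin{proof}
If $v\not\preceq f$, then $G^\pm_a=0$, and $|X|/\sqrt T\ge\sqrt T/(3\ga)$ by \eqref{eq:cone}. The bound follows from the Gaussian decay of $\hk_T$.

Let $v\preceq f$, and take $z_0=\pm T^{-1/2}$ with the sign of $X$. For $|y|\le c/\ga$, Lemma \ref{lem:wave}(a) shows that the integrand with respect to $dy/2\pi$ differs from $e^{-zX+z^2T/2}$ by at most
\[
C\ga|z|(1+|z|^2T)\,e^{-|X|/\sqrt T-y^2T/4}.
\]
The integral of this is bounded by the right side of \eqref{eq:llt}. By Lemma \ref{lem:wave}(b), the range $|y|>c/\ga$ contributes at most $C\ga h_0^{-2}e^{-cT/\ga^2}e^{-|X|/\sqrt T}$. This is enough, because $T/h_0^2\le(T/\ga^2)^2$. Finally $\hk_T(X)=\int_\RR e^{-zX+z^2T/2}\frac{dy}{2\pi}$, and the part $|y|>c/\ga$ of this integral obeys the same bound. The proof for $\phi^\pm_f$ is identical. The last claim follows from Lemma \ref{lem:wave}(b) with $z_0=0$.
\end{proof}

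\section{Moment bounds and tightness}\label{sec:tight}
\begin{defin}\label{def:loc}
A sequence of deterministic initial data is \textbf{localized with limit $\m$} if the following hold. There are $x_0\le x_1$ and a constant $R$ with $|X(0,x_0)|,|X(0,x_1)|\le R$, such that $\eta_x=0$ for $x\le x_0$ and $\eta_x=1$ for $x>x_1$. On level $0$, the measure $\sum_eP_e\delta_{X_e}$ converges weakly to a finite nonzero measure $\m$.
\end{defin}

\begin{prop}\label{prop:loc}
The conclusion of Theorem \ref{thm:main} holds for localized initial data.
\end{prop}

This section and the next prove Proposition \ref{prop:loc}. The columns $x\le x_0$ stay empty, so we work in the quadrant with corner $(0,x_0)$. Going outward along the empty and the full end of $\partial$, each step multiplies $Z$ by $(1-\rho^+_\ell)/(1-\rho^-_\ell)$ and $\rho^-_\ell/\rho^+_\ell$ respectively. Both factors are at most $e^{-\sigma_\ell/\ga}$. So \eqref{eq:PHZ} and \eqref{eq:cone} give, on $\partial$ and for $s\ge0$,
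\begin{equation}\label{eq:bdry}
\ga Z\le Ce^{-(|X|-R)_+/\ga},\qquad\sum_{|X_e|>R+s}(P_e+H_e)\le Ce^{-s/\ga},\qquad|T|\le3\bar a(|X|+2R).
\end{equation}
The total masses of $P$ and $H$ on $\partial$ agree. By Lemma \ref{lem:path}, $\sum_{e\in\partial}\omega^a_e\delta_{X_e}\to\m$ weakly for admissible $a$.

We explore the vertices $v_1,v_2,\dots$ of the quadrant in order of increasing $T$, breaking ties arbitrarily. By Condition \ref{cond}, finitely many of them lie below any given time. Let $\Gamma_n$ be the path obtained from $\partial$ after $n$ steps, and let $\FF_n$ be the corresponding $\sigma$-field. Each $e\in\Gamma_n$ is an input of an unexplored vertex, so
\begin{equation}\label{eq:front}
T_e\ge T_{v_n}-\ga^3\ \text{ on }\Gamma_n,\qquad T_e\le T_{v_n}\ \text{ on }\Gamma_n\setminus\partial .
\end{equation}
We write $e<e'$ for the order along a path, and $T_0$ denotes an arbitrary fixed time.

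\subsection{Moment bounds}
Let $B_h(T,X)=[T-h^2,T+h^2]\times[X-h,X+h]$. For $B\subset\RR^2$, let $\Lambda(B)$ be the sum of $M_v^2$ over the vertices with $(T_v,X_v)\in B$.

\begin{lemma}\label{lem:pot}
Let $B=B_h(T,X)$ with $h_1\le h\le\frac14$, and suppose $|T_{v_n}-T|\le h^2$. Then
\[
\EE\Big[\sum_{j\ge n,\ v_j\in B}M_{v_j}^2\,\Big|\,\FF_n\Big]\le Ch\,W_n(B)^2,\qquad W_n(B):=\sum_{e\in\Gamma_n}e^{-|X_e-X|/4h}(P_e+H_e).
\]
\end{lemma}
\begin{proof}
The term $j=n$ is at most $C\ga^2W_n(B)^2$ by Lemmas \ref{lem:four} and \ref{lem:path}. For the other terms, fix a vertex $v_*\in B$ and define
\[
\chi^\pm=E_{k(\pm1/h)}(v_*)\,\chi_{k(\pm1/h)},\qquad\Phi(e,e')=\min(\chi^+(e),\chi^-(e')),\qquad F_j=\sum_{e<e'\in\Gamma_j}\Phi(e,e')O(e,e'),
\]
where $\eta^1=\eta^2=\eta$. By Lemma \ref{lem:wave}(a), $\Phi(\ew,\es)\ge c$ at the vertices of $B$. The same lemma and \eqref{eq:front} give $\chi^\pm(e)\le C\exp(\pm(X_e-X)/h+|X_e-X|/2h)$ on $\Gamma_n$. For $e<e'$ it follows that $\Phi(e,e')\le C\exp(-\max(|X_e-X|,|X_{e'}-X|)/2h)$. Hence $F_n\le CW_n(B)^2$.

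Consider the exploration of $v=v_j$. If $e'$ is not an input of $v$, then $O(\cdot,e')$ is transported in the mean by the kernel in \eqref{eq:transport}. The function $\Phi$ is superharmonic in each variable, being a minimum of harmonic functions. So the pairs other than $(\ew,\es)$ contribute a nonpositive drift. For the pair $(\ew,\es)$, apply Lemma \ref{lem:two} with $(k_1,k_2)=(k(1/h),0)$ or $(0,k(-1/h))$, according to which term attains the minimum in $\Phi(\ew,\es)$. Since $\ga/h\to0$ and $h\le\frac14$, we obtain
\[
\EE[F_j-F_{j-1}\mid\FF_{j-1}]\le-\frac1{2h}\Phi(\ew,\es)\,\EE[M_{v_j}^2\mid\FF_{j-1}].
\]
Sum over $j>n$ and use $F_j\ge0$.
\end{proof}

We recall the Garsia--Neveu lemma \cite[Chapter VI]{DM82}. Let $(Y_n)$ be adapted and nondecreasing with $Y_0=0$, and suppose $\EE[Y_\infty-Y_{n-1}|\FF_n]\le\EE[W|\FF_n]$ for all $n\ge1$. Then $\|Y_\infty\|_r\le r\|W\|_r$ for $r\ge1$. With Lemma \ref{lem:pot} it gives
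\begin{equation}\label{eq:garsia}
\|\Lambda(B)\|_{p/2}\le Ch\,\Big\|\max_{|T_{v_n}-T|\le h^2}W_n(B)\Big\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:mass}
Let $\mathsf M_n=\sum_{e\in\Gamma_n}(P_e+H_e)$. For $T\le T_0$ and $h_1\le h\le1$,
\[
\Big\|\max_{T_{v_n}\le T_0}\mathsf M_n\Big\|_p\le C,\qquad\big\|\Lambda([T-h^2,T+h^2]\times\RR)\big\|_{p/2}\le Ch .
\]
\end{lemma}
\begin{proof}
Let $h\le\frac14$, and cover the slab $[T-h^2,T+h^2]\times\RR$ by the boxes $B_h(T,X)$, $X\in2h\ZZ$. The sum of $W_n(B)^2$ over these boxes is at most $C\mathsf M_n^2$. Let $\mathsf M^*$ be the maximum of $\mathsf M_n$ over the slab, which is a bounded random variable for fixed $\ga$. Lemma \ref{lem:pot} and the Garsia--Neveu lemma give $\|\Lambda(\text{slab})\|_{p/2}\le Ch\|\mathsf M^*\|_p^2$.

The martingale $\mathsf M_n$ has increments $2M_{v_n}$. Let $\mathsf M_-$ be its value just before the slab. Burkholder's inequality gives $\|\mathsf M^*\|_p\le\|\mathsf M_-\|_p+C\sqrt h\,\|\mathsf M^*\|_p$. Fix $h$ with $C\sqrt h\le\frac12$. All vertices have $T_v\ge-C\ga$, so a bounded number of iterations proves the first claim. The second claim follows.
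\end{proof}

Let $(\mathsf A_s)$ denote the following statement: for every $p$ and every compact $\KK\subset(0,\infty)\times\RR$,
\[
\|\Lambda(B_h(T,X))\|_{p/2}\le Ch^s\qquad\text{for }(T,X)\in\KK,\ h_1\le h\le1 .
\]
It has the following consequence. Fix $(T,X)\in\KK$ and $h_1\le h\le1$, and put $d(v)=|X_v-X|+|T_v-T|^{1/2}$. Let $g$ be deterministic and supported in $\{T_v\le T_0\}$, with $|g(v)|\le(d(v)+h)^{-m}$ and $0<m\ne s/2$. Decompose the vertices dyadically according to $d(v)$, and use Lemma \ref{lem:mass} for $d(v)\ge\frac12$. Burkholder's inequality then gives
\begin{equation}\label{eq:bdg}
\Big\|\max_n\Big|\sum_{j\le n}g(v_j)M_{v_j}\Big|\Big\|_p\le C\big(1+h^{s/2-m}\big).
\end{equation}

\begin{prop}\label{prop:box}
The statement $(\mathsf A_3)$ holds.
\end{prop}
\begin{proof}
Lemma \ref{lem:mass} gives $(\mathsf A_1)$. We show that $(\mathsf A_s)$ with $s\ne2$ implies $(\mathsf A_{\min(s+1,3)})$. Using this for $s=1,\frac32,\frac52$ proves the proposition. We may assume that $h$ is small in terms of $\KK$.

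Let $|X'-X|\le2$, and choose a face $f$ within $\ga^2$ of $(T+4h^2,X')$. Suppose $|T_{v_n}-T|\le h^2$, and let $e\in\Gamma_n$ satisfy $|X_e-X'|\le h$. By \eqref{eq:bdry} and \eqref{eq:front},
\begin{equation}\label{eq:use1}
T-2h^2\le T_e\le T+h^2 .
\end{equation}
So $\phi^-_f(e)\ge c/h$ by Lemma \ref{lem:llt}. Now explore only those of $v_1,\dots,v_n$ that are $\preceq f$. The resulting path contains all the edges $e$ just considered. By \eqref{eq:one} and $\phi^-_f\ge0$, for admissible $a$,
\[
\sum_{e\in\Gamma_n,\ |X_e-X'|\le h}\omega^a_e\le Ch\Big(\sum_{e\in\partial}\omega^a_e\phi^-_f(e)+\sum_{j\le n}G^-_a(f,v_j)M_{v_j}\Big).
\]
Lemma \ref{lem:llt} and \eqref{eq:bdry} give
\begin{equation}\label{eq:use2}
\sum_{e\in\partial}\omega^a_e\phi^-_f(e)\le C .
\end{equation}
Lemma \ref{lem:llt} also gives $|G^-_a(f,v)|\le C(d(v)+h)^{-1}$ for $T_v\le T+h^2$, with $d$ measured from $(T,X')$. By \eqref{eq:bdg}, the maximum over $n$ of the mass in this window has $L^p$ norm at most $Ch(1+h^{s/2-1})$. The same bound then holds for $\max_nW_n(B)$, because the edges with $|X_e-X|>1$ contribute at most $e^{-1/4h}\mathsf M_n$. Finally \eqref{eq:garsia} yields $\|\Lambda(B)\|_{p/2}\le C(h^3+h^{s+1})$.
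\end{proof}

\subsection{Tightness}
Let $\zeta:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\tilde\hk(T,X)=\zeta(T/h_1^2)\hk_T(X)$ and
\[
\widetilde M(T,X)=\sum_v\tilde\hk(T-T_v,X-X_v)M_v,\qquad\widetilde Z(T,X)=(\hk_T*\m)(X)+\widetilde M(T,X).
\]

\begin{prop}\label{prop:tight}
The fields $\widetilde M$ are tight in $C((0,\infty)\times\RR)$. Uniformly over the faces with $(T_f,X_f)$ in a compact set $\KK\subset(0,\infty)\times\RR$, we have in probability
\begin{equation}\label{eq:approx}
\sum_vG^\pm_0(f,v)M_v-\widetilde M(T_f,X_f)\to0,\qquad Z(f)-\widetilde Z(T_f,X_f)\to0 .
\end{equation}
\end{prop}
\begin{proof}
With $d=|X|+|T|^{1/2}$, the functions $\tilde\hk$, $\partial_X\tilde\hk$ and $\partial_T\tilde\hk$ are bounded by $C(d+h_1)^{-m}$ with $m=1,2,3$ respectively. Take two points of $\KK$ at parabolic distance $r$, and let $d_1,d_2$ be the distances from them. The two coefficients of $M_v$ differ by at most $Cr^{1/4}\sum_{i=1,2}(d_i(v)+h_1)^{-5/4}$. By \eqref{eq:bdg} with $s=3$, the increment of $\widetilde M$ has $L^p$ norm at most $Cr^{1/4}$. Also $\|\widetilde M\|_p\le C$ on $\KK$. Kolmogorov's criterion gives tightness.

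The number of faces in $\KK$ is not bounded in terms of $\ga$, so \eqref{eq:approx} needs a maximal inequality. Cover $\KK$ by $C\ga^{-16}$ cells of diameter $\ga^8$. Fix a cell containing a face, and let $f_0$ be the minimum of its faces in each of the coordinates $t$ and $x$. The face $f_0$ is weakly south of one face of the cell and weakly west of another. So $X_{f_0}$ lies between their coordinates, and by \eqref{eq:cone} $f_0$ is within $C\ga^8$ of the cell. We measure $d$ from $f_0$, write $G=G^\pm_0$, and put
\[
\mathcal D=\{v\preceq f_0:T_v\le T_{f_0}-h_1^2\}.
\]
We bound three errors, with suprema taken over the faces $f$ of the cell.

\emph{Step 1: moving $f$ inside the cell.} Use \eqref{eq:contour} with $z_0=0$, and Lemma \ref{lem:wave}(b),(c). There are deterministic $g_y$ with $|g_y|\le1$ such that
\[
\sup_f\Big|\sum_{v\in\mathcal D}(G(f,v)-G(f_0,v))M_v\Big|\le C\int\frac{\ga^4|y|}{(1+h_0|y|)^3}\Big|\sum_{v\in\mathcal D}g_y(v)M_v\Big|dy .
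\]
By Lemma \ref{lem:mass}, the $L^p$ norm is at most $C\ga^4h_0^{-2}\le C\ga$.

\emph{Step 2: replacing the kernel.} By Lemma \ref{lem:llt}, the coefficient of $M_v$ in $\sum_{v\in\mathcal D}G(f_0,v)M_v-\widetilde M(T_{f_0},X_{f_0})$ is bounded by $Ch_1(d(v)+h_1)^{-2}$. By \eqref{eq:bdg}, the $L^p$ norm is at most $Ch_1^{1/2}$.

\emph{Step 3: the remaining vertices.} Let $\mathcal N$ be the set of $v\notin\mathcal D$ that are $\preceq$ some face of the cell. By \eqref{eq:cone}, they satisfy $|T_{f_0}-T_v|\le h_1^2+3\ga|X_{f_0}-X_v|$. We treat the part $\mathcal N'$ where $X_v\le X_{f_0}$ with $z_0=1/h_1$. The other part is treated in the same way with $z_0=-1/h_1$. Put $\upsilon=E_k/|E_k|$, which is well defined for almost every $y$, and
\[
g_y(v)=\frac{\mathbf 1_{\mathcal N'}(v)\,E_{k_0}(f_0)}{(1+kc^+)(1+kr^-)E_{k_0}(v)\,\upsilon(v)},\qquad S_y(t,x)=\sum_{v\preceq(t,x)}g_y(v)M_v .
\]
By Lemma \ref{lem:wave}(a), $E_{k_0}(f)\le CE_{k_0}(f_0)$ and $|g_y(v)|\le Ce^{-|X_v-X_{f_0}|/2h_1}\le Ch_1^2(d(v)+h_1)^{-2}$.

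Consider the product $\prod\varpi_\ell$ over the lines between $v$ and $f$. It is the probability that $v$ lies in a random rectangle with northeast corner $f$, whose sides grow west and south and pass each line $\ell$ independently with probability $\varpi_\ell$. A sum over a rectangle is a signed sum of four values of $S_y$. Hence, by Lemma \ref{lem:wave}(b),
\[
\sup_f\Big|\sum_{v\in\mathcal N'}G(f,v)M_v\Big|\le C\int\frac{\max_{t,x}|S_y(t,x)|}{(1+h_0|y|)^3}\,dy .
\]
The field $S_y$ is a martingale in $t$ for the filtration of rows, and in $x$ for the filtration of columns. As in \cite{Cai70}, apply Doob's inequality to the submartingale $\max_x|S_y(t,x)|$, and then once more in $x$. This gives $\|\max|S_y|\|_p\le C\|\sum_vg_y(v)M_v\|_p$, which is at most $Ch_1^{3/2}$ by \eqref{eq:bdg}. So the $L^p$ norm in this step is at most $Ch_0^{-1}h_1^{3/2}=C\ga^{1/4}$.

Take $p>64$ and use a union bound over the cells. Together with the tightness of $\widetilde M$, this proves the first part of \eqref{eq:approx}.

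By Lemma \ref{lem:llt} and \eqref{eq:bdry}, the first sum in \eqref{eq:rep} equals $(\hk_{T_f}*\m)(X_f)+o(1)$, uniformly on $\KK$. Each of the faces $(t,x_0)$ and $(0,x)$ lies on $\partial$ and on a down-right path through $f$. Since $T_f\ge c$, both have $|X|\ge c/\ga$ by \eqref{eq:cone}. So $\mathcal R^\pm(f)\to0$ by \eqref{eq:bdry}. Thus $U^\pm-\widetilde Z\to0$ uniformly, and \eqref{eq:sandwich} finishes the proof.
\end{proof}

\section{The martingale problem and proof of Proposition \ref{prop:loc}}\label{sec:mart}
We may use the same $x_0$ for all the initial data. We add to them the step $\eta_x=\mathbf 1_{\{x>x_0\}}$, normalized by $Z(0,x_0)=\ga^{-1}$. It dominates all the others, and it is localized along a subsequence. By Proposition \ref{prop:tight} and Skorokhod's theorem, we may pass to a further subsequence on which the fields $\widetilde Z^i$ converge almost surely to continuous limits $\she^i\ge0$. It remains to identify these limits.

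\subsection{The linear martingale problem}
For $T>0$, let $\Gamma(T)$ be the path obtained by exploring all vertices with $T_v\le T$. Let $\mathsf P_T=\sum_{e\in\Gamma(T)}P_e\delta_{X_e}$, and define $\mathsf H_T$ likewise. Fix $z\in\mathbb C$. Apply Lemma \ref{lem:wave}(a) from the origin to the corner $(0,x_0)$, and from the corner to $e$. On the edges of the quadrant this gives
\begin{equation}\label{eq:chiapprox}
\log\chi_{k(z)}(e)=zX_e-\tfrac12z^2T_e+O(\ga(1+|T_e|)).
\end{equation}
On $\Gamma(T)\setminus\partial$ we have $|T_e-T|\le\ga^3$. On $\Gamma(T)\cap\partial$ we have $|X_e|\ge cT/\ga$. By \eqref{eq:bdry} and \eqref{eq:chiapprox}, these boundary edges are negligible in all sums below.

Let $\hat\m(y)=\int e^{\im yX}\m(dX)$. By \eqref{eq:one}, $\sum_{e\in\Gamma(T)}P_e\chi_{k(\im y)}(e)$ is a martingale in $T$. By Lemma \ref{lem:mass}, with an error that vanishes in every $L^p$,
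\begin{equation}\label{eq:linear}
e^{y^2T/2}\int e^{\im yX}\mathsf P_T(dX)=\hat\m(y)+\sum_{T_v\le T}e^{\im yX_v+y^2T_v/2}M_v+o(1).
\end{equation}
The same holds for $\mathsf H_T$. The Fourier transform of $\widetilde Z(T,\cdot)$ satisfies this formula without error, but with the factor $\zeta((T-T_v)/h_1^2)$ in the sum. By the slab estimate in Lemma \ref{lem:mass}, the difference of the two Fourier transforms tends to zero in $L^2$. It is also bounded in $L^2$ uniformly in $y$. So Fourier inversion shows that $\mathsf P_T-\widetilde Z(T,X)dX$ tends to zero against test functions in $C^\infty_c$. The martingales with $z=\pm1$ give $\EE\int e^{|X|}d(\mathsf P_T+\mathsf H_T)\le C$. Therefore, for each $T>0$,
\begin{equation}\label{eq:weak}
\mathsf P^i_T\to\she^i(T,X)dX\quad\text{and}\quad\mathsf H^i_T\to\she^i(T,X)dX\qquad\text{weakly, in probability.}
\end{equation}
Passing to the limit in \eqref{eq:linear}, we see that
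\[
\mathcal N^i_y(T):=e^{y^2T/2}\int e^{\im yX}\she^i(T,X)dX
\]
is a martingale for the joint filtration of the limits. By Lemma \ref{lem:mass}, it tends to $\hat\m^i(y)$ in $L^2$ as $T\downarrow0$.

\subsection{Self-averaging}
Fix $0<S<T$. Let $\Psi$ be a bounded continuous function of finitely many values of the fields $\widetilde Z^i$ at times at most $S$. Let $\Psi_0$ be its limit.

\begin{lemma}\label{lem:selfav}
Let $\eta^1\le\eta^2$, possibly equal. Then $\EE\int_0^T\!\int(\she^i)^2<\infty$. For $g\in C^1$ and $y\in\RR$,
\[
\lim_{\ga\downarrow0}\EE\Big[\Psi\sum_{S<T_v\le T}g(T_v)e^{2\im yX_v}\Lambda^{12}_v\Big]=\EE\Big[\Psi_0\int_S^T\!\!\int g(s)e^{2\im yX}\she^1(s,X)\she^2(s,X)\,dX\,ds\Big].
\]
\end{lemma}
\begin{proof}
Fix $K\ge1$ and define
\[
F_K(s)=e^{(K^2-y^2)s}\sum_{e<e'\in\Gamma(s)}\chi_{k(K+\im y)}(e)\,\chi_{k(-K+\im y)}(e')\,O(e,e').
\]
Recall that $P^1_eH^2_e=0$. By \eqref{eq:chiapprox}, \eqref{eq:weak} and Lemma \ref{lem:mass}, $F_K(s)$ is bounded in $L^2$ uniformly on $[S,T]$, and converges in probability to
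\[
\mathcal G_K(s)=\iint e^{-K|X-X'|+\im y(X+X')}\she^1(s,X)\she^2(s,X')\,dX\,dX' .
\]
Moreover $\EE|\mathcal G_K(s)|\le C$, uniformly in $K$ and $0<s\le T$.

Between the times $T_v$ we have $F_K'=(K^2-y^2)F_K$. When $v$ is explored, the pairs other than $(\ew,\es)$ have no drift, by harmonicity. By Lemma \ref{lem:two}, the jump of $F_K$ therefore has conditional mean $(1-2K+o(1))e^{2\im yX_v}\Lambda^{12}_v$, uniformly in $v$. Also $\EE\sum_{T_v\le T}\Lambda^{12}_v\le C$. Computing the increment of $gF_K$ over $[S,T]$, we find that the limit $\mathcal L$ on the left side of the lemma exists, and that
\[
(2K-1)\mathcal L=\EE\Big[\Psi_0\Big(g(S)\mathcal G_K(S)-g(T)\mathcal G_K(T)+\int_S^T\big(g'+(K^2-y^2)g\big)\mathcal G_K\,ds\Big)\Big].
\]
The number $\mathcal L$ does not depend on $K$. Hence
\[
\mathcal L=\lim_{K\to\infty}\EE\Big[\Psi_0\int_S^Tg(s)\,\frac K2\,\mathcal G_K(s)\,ds\Big].
\]
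First take equal configurations, $y=0$ and $g=\Psi=1$. Fatou's lemma gives $\EE\int_S^T\!\int(\she^i)^2\le C$, uniformly in $S$. In general, $\frac K2\mathcal G_K(s)$ tends to $\int e^{2\im yX}\she^1\she^2dX$, and it is bounded by the product of the $L^2(\RR)$ norms of $\she^1(s,\cdot)$ and $\she^2(s,\cdot)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Let $\eta^i\le\eta^j$. By \eqref{eq:linear} and Lemma \ref{lem:selfav},
\[
\mathcal N^i_y(T)\mathcal N^j_{y'}(T)-\int_0^T\!\!\int e^{(y^2+y'^2)s/2+\im(y+y')X}\she^i\she^j\,dX\,ds
\]
is a martingale. Integrate by parts in time and invert the Fourier transform. For $\varphi\in C^\infty_c(\RR)$ we find that
\[
\mathcal M^i_T(\varphi)=\int\varphi\,\she^i(T,X)dX-\int\varphi\,d\m^i-\frac12\int_0^T\!\!\int\varphi''\she^i\,dX\,ds
\]
is a continuous square integrable martingale, with
\begin{equation}\label{eq:bracket}
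\langle\mathcal M^i(\varphi_1),\mathcal M^j(\varphi_2)\rangle_T=\int_0^T\!\!\int\varphi_1\varphi_2\,\she^i\she^j\,dX\,ds .
\end{equation}
Take $i=j$. By the martingale representation theorem \cite{KS88}, on an extension of the probability space there is a white noise $\xi^i$ with $d\mathcal M^i=\she^i\xi^i$. So $\she^i$ is a mild solution of the standard SHE started from $\m^i$.

Let $\she^{\m^i}$ be built from $\xi^i$, and put $u(T)=\EE\int(\she^i-\she^{\m^i})^2(T,X)\,dX$. This function is locally integrable on $[0,\infty)$, by Lemma \ref{lem:selfav} and the second moment bound in Section \ref{sec:kpz}. It satisfies $u(T)\le C\int_0^T(T-s)^{-1/2}u(s)ds$, so $u=0$. Thus $\she^i=\she^{\m^i}>0$, and $\xi^i=d\mathcal M^i/\she^i$.

Finally let $j$ be the added step. By \eqref{eq:bracket}, $\xi^i-\xi^j$ has zero quadratic variation for every $i$. So all the noises coincide.
\end{proof}

\section{Proof of Theorem \ref{thm:main} via localization}\label{sec:general}
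We return to bi-infinite deterministic initial data.

\begin{lemma}\label{lem:first}
Let $\omega$ be $P$ or $H$, or a difference of such masses for two coupled processes which is nonnegative on all edges. For every compact $\KK\subset\RR^2$ there are $C,s>0$ such that for all $u>0$,
\[
\PP\Big(\sup_t\sum_{e\in\text{level }t,\ (T_e,X_e)\in\KK}\omega_e>u\Big)\le\frac Cu\sum_{e\in\text{level }0}\omega_e\exp\big(-s\min(X_e^2,|X_e|/\bar a)\big).
\]
\end{lemma}
\begin{proof}
Condition on level $t-1$, take expectations in \eqref{eq:transport}, and iterate along row $t$ from column $x$ back to column $-n$. The remainder term is at most
\[
CZ(t-1,-n)\prod_{-n<j\le x}\frac{b_2}{\psi_j}\le CZ(t-1,x)\prod_{-n<j\le x}b_1,
\]
where $b_1,b_2$ are taken at $(t,j)$. This tends to zero by \eqref{eq:coal}, so no mass enters from $-\infty$. Hence $\sum_{e\in\text{level }t}\omega_e\phi(e)$ is a supermartingale for every superharmonic $\phi\ge0$. Take
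\[
\phi=\inf\big\{e^{C_1(1+z^2)}\chi_{k(z)}:z\in\RR,\ |z|\le c/\bar a\big\}.
\]
By Lemma \ref{lem:wave}(a), $\phi\ge1$ on $\KK$ if $C_1$ is large. On level $0$, choose $z$ with the sign of $-X_e$. For small $c$, the same lemma and \eqref{eq:cone} give $\chi_{k(z)}(e)\le2e^{-|zX_e|/2}$. Optimizing over $|z|$ yields $\phi(e)\le C\exp(-s\min(X_e^2,|X_e|/\bar a))$. Doob's inequality concludes the proof.
\end{proof}

\begin{remark}\label{rmk:zero}
Suppose that \eqref{eq:growth} holds and $\m_\ga\to0$ vaguely. Lemma \ref{lem:first} and \eqref{eq:PHZ} show that local spatial integrals of $Z$ tend to zero. So $Z$ cannot have a strictly positive limit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Skorokhod's theorem we may assume, along a subsequence, that the measures $\m^i_\ga$ and the integrals in \eqref{eq:growth} for rational $s$ converge almost surely. Conditioning on the initial data then reduces the theorem to deterministic data. We drop the index $i$.

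Let $R$ be large, with $\m(\{\pm R\})=0$. Choose $x_0,x_1$ with $X(0,x_0)\to-R$ and $X(0,x_1)\to R$. Let $\eta'$ be obtained from $\eta$ by emptying the columns $x\le x_0$, with $N'(0,x)=N(0,x)$ for $x\ge x_0$. Let $\eta''$ be obtained from $\eta'$ by filling the columns $x>x_1$, with $N''(0,x)=N'(0,x)$ for $x\le x_1$. The filling adds particle mass $\ga Z(0,x_1)$, which tends to zero by Lemma \ref{lem:path}. By the same lemma, $\eta''$ is localized with limit $\m_R=\m|_{[-R,R]}$. Proposition \ref{prop:loc} gives $Z''\Rightarrow\she^{\m_R}$, jointly for all the initial data.

By Lemma \ref{lem:biinf}, $\eta'\le\eta$ and $\eta'\le\eta''$ on all edges. So $N'-N$ is nonincreasing in $x$ and nondecreasing in $t$, and it is nonnegative on level $0$. Similarly, $N''-N'$ is nondecreasing in $x$, and it vanishes for $x\le x_1$. Consequently, everywhere,
\begin{equation}\label{eq:mono}
Z''\le Z'\le Z,\qquad P'\le P,\qquad H''\le H' .
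\end{equation}
For a face $f$, let $\mathcal W^-$ and $\mathcal W^+$ be the sets of edges on its level within distance $1$ in the coordinate $X$, to its left and to its right. The monotonicity in $x$ gives $P_e\ge\frac{Z(f)}{Z'(f)}P'_e$ on $\mathcal W^-$, and $H'_e\ge\frac{Z'(f)}{Z''(f)}H''_e$ on $\mathcal W^+$. Thus
\begin{equation}\label{eq:ratio}
0\le\frac{Z'(f)}{Z''(f)}-1\le\frac{\sum_{\mathcal W^+}(H'_e-H''_e)}{\sum_{\mathcal W^+}H''_e},\qquad
0\le\frac{Z(f)}{Z'(f)}-1\le\frac{\sum_{\mathcal W^-}(P_e-P'_e)}{\sum_{\mathcal W^-}P'_e}.
\end{equation}
On level $0$ we have $H'-H''=H\mathbf 1_{\{x>x_1\}}$ and $P-P'=P\mathbf 1_{\{x\le x_0\}}$. Let $\ga\downarrow0$ and then $R\to\infty$. By Lemma \ref{lem:first} and \eqref{eq:growth}, both numerators tend to zero in probability, uniformly for $f$ in compact sets.

By \eqref{eq:PHZ}, the first denominator is at least $\frac12\sum_{\mathcal W^+}\sigma_eZ''_\fL-\ga\max Z''$, with the maximum taken over the window. The limit $\she^{\m_R}$ is strictly positive and increases with $R$. So this denominator stays away from zero in probability, uniformly on compact sets, and $Z'/Z''\to1$. The same reasoning now applies to the second denominator, so $Z/Z'\to1$. Finally, $\she^{\m_R}\uparrow\she^\m$ locally uniformly by Dini's theorem.
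\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
Moving the origin changes $T$, $X$ and $\log\psi$ by constants. So Theorem \ref{thm:main} applies from level $t(S)$ onward, and the initial measure of $Z^{S,Y}$ tends to $\delta_Y$. We use induction on the number of distinct starting times. Let $S$ be the largest.

The measures \eqref{eq:Z} of the older processes on level $t(S)$ have bounded expected total mass, by the supermartingale in Lemma \ref{lem:first} with $\phi=1$. Along a subsequence they converge, jointly with all the fields, to measures $\m^i$. These are nonzero by Remark \ref{rmk:zero}. Apply Theorem \ref{thm:main} conditionally on the rows up to $t(S)$. After time $S$, all the limits solve the SHE from $\m^i$ or $\delta_Y$, with a common noise independent of the past. The older limits are continuous across time $S$, so $\m^i$ is their value at that time. The semigroup property completes the induction.
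\end{proof}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}
\subsection{Sufficiency}
Apply Proposition \ref{prop:fusion} with $\ga=\sqrt\ep$ and $\theta=(q^\rho-1)/(1-\nu q^\rho)$. Note that $-\alpha=q^{-1/(1-b)+o(1)}$ and $\frac1{1-b}>I+J-1$. Let $\theta_*$ be the geometric mean of the smallest column rapidity and the largest row rapidity. Then Condition \ref{cond} holds, and
\begin{equation}\label{eq:sizes}
\rho^\pm_\ell=\rho/I+O(\ga),\qquad\sigma_\ell\asymp\bar a\asymp\ga^2,\qquad|\tau_\ell|\asymp\ga^4 .
\end{equation}
The product of $\psi_\ell$ over a block of columns is $\frac{1+\nu\theta}{1+\theta}=q^{-\rho}$. Over a block of rows it is $\frac{1-\alpha\theta}{1-\alpha\theta q^J}=\lambda$. The intervals $[\rho^-_\ell,\rho^+_\ell]$ of a block of columns and of a block of rows tile respectively
\[
\Big[\frac{\nu\theta}{1+\nu\theta},\frac\theta{1+\theta}\Big]\qquad\text{and}\qquad\Big[\frac{-\alpha\theta}{1-\alpha\theta},\frac{-\alpha\theta q^J}{1-\alpha\theta q^J}\Big].
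\]
The first has length $(A+o(1))\ga$, and the second is $\mu$ times as long, where $\mu\to J/I$. Their midpoints differ by $(\frac AI+o(1))(\frac1{1-b}-\frac{I+J}2)\ga$. Since $I^2V_*=\frac2{1-b}-I-J$, at the face $(Jt,Ix)$ we get
\[
Z=\lambda^tq^{-(\Nf(t,x)-\rho x)},\qquad X=(A+o(1))\,\ep(x-\mu t),\qquad T=(A^2JV_*+o(1))\,\ep^2t+O(\ep|X|).
\]
Within a block, $Z$ varies by a factor $1+O(\ga)$. By \eqref{eq:PHZ} and \eqref{eq:sizes}, $\m_\ga$ is comparable to the image of $\n_\ep$ in the coordinate $X$. When these measures are locally bounded, Lemma \ref{lem:path} shows that $\int\varphi\,d\m_\ga-A\int\varphi(Ax)\n_\ep(dx)\to0$ for $\varphi\in C^1_c$.

Next, on level $0$ the function $\log Z$ is Lipschitz in $X$ with constant $C/\ga$, and $\ga Z(0,0)\le C\m_\ga([-1,1])$. Since $\bar a\le C\ga^2$, the range $|X|>1/\bar a$ is negligible in \eqref{eq:growth}. So (i) and (ii) imply the hypotheses of Theorem \ref{thm:main}. Hence $\HH_\ep$ converges to $-\log\she^\m(A^2JV_*t,Ax)$. By the scaling of white noise, this is the Hopf-Cole solution with $V=JV_*$, $D=AJV_*$ and initial measure $\n$.

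\subsection{Convergence up to time zero}
As before we may take deterministic data, now with $Z(0,\cdot)$ converging locally uniformly to a positive continuous function $Z_0(X)$. The comparison \eqref{eq:ratio} is valid on all levels. So it suffices to treat the localized data $\eta''$ in the region $|X|\le R-1$. We drop the primes.

By \eqref{eq:sizes}, we have $\omega^a_e\le C\sigma_e$ on $\partial$. We also have $|T_e|\le C\ga^2\ll h_1^2$ on bounded parts of $\partial$. The latter gives \eqref{eq:use1} for all $T\ge0$, and the face $f$ chosen there exists in the quadrant. The former gives \eqref{eq:use2}, because $\sum_\partial\sigma_e\phi^-_f(e)\le1$. These are the only places where the proof of Proposition \ref{prop:box} used $T>0$. Therefore $(\mathsf A_3)$, the tightness of $\widetilde M$ and the first part of \eqref{eq:approx} hold up to level $0$. By Lemma \ref{lem:rep}, including its last claim,
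\[
Z(f)=(1+o(1))\,\EE Z(f)+\widetilde M(T_f,X_f)+o(1),
\]
uniformly in probability. Here $\widetilde M$ vanishes for $T\le0$.

It remains to show that $\EE Z(f)$ is close to $Z_0(X_f)$ when $T_f$ is small. By \eqref{eq:sizes}, $\omega^0_e/\sigma_e=(1+O(\ga))Z_\fL$. For $Z\equiv1$ we have $\omega^0_e=\sigma_e$. So by \eqref{eq:transport}, $\EE\omega^0_e/\sigma_e$ is the average of its boundary values under a probability measure $\mathsf Q_e$ on $\partial$ that does not depend on $Z$. The plane wave $E_k$ has $\omega^0_e=(E_k(\fL)-E_k(\fR))/k$, so it solves \eqref{eq:four} with $M_v=0$. Apply the averaging formula to $E_{k(\pm1/h)}$ for a fixed $h>0$. By Lemma \ref{lem:wave}(a), for $|X_e|\le R$, $T_e\le h^2$ and small $\ga$,
\[
\sum_{e'\in\partial}\mathsf Q_e(e')\,e^{|X_{e'}-X_e|/2h}\le C,
\]
with $C$ independent of $h$. Since $Z$ is bounded on $\partial$ and $Z_0$ is continuous, letting $h\downarrow0$ gives the claim.

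\subsection{Necessity}
\begin{lemma}\label{lem:blow}
For every $s>0$ there is $T_1>0$ with the following property. Let $f$ be a face within $\ga^2$ of $(T_1,0)$. If deterministic initial data satisfy $\int e^{-sX^2}\m_\ga(dX)\to\infty$ along a sequence, then $Z(f)\to\infty$ in probability along that sequence.
\end{lemma}
\begin{proof}
Let $n=n_\ga\in\ZZ$ maximize $e^{-sn^2/2}\m_\ga([n,n+1))$. The maximum tends to infinity, and the Lipschitz bound on $\log Z$ gives $|n|\le C_s/\ga$. Localize the data to the window $[n,n+1)$ as in Section \ref{sec:general}. By \eqref{eq:mono} it suffices to bound $Z''(f)$ from below. Let $f'$ be the face of level $0$ at the left end of the window. Then $f'\preceq f$ by \eqref{eq:cone}.

For $|u|\le1$, multiply all rapidities, including $\theta_*$, by $e^u$. This does not change the weights \eqref{eq:b}, and it keeps the orders of $\sigma_\ell$ and $\tau_\ell$ in \eqref{eq:sizes}. Let $X^u,T^u,\psi^u$ be the resulting values at $f$, with the origin moved to $f'$. Differentiating \eqref{eq:param} line by line gives
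\[
\ga\,\partial_u\log\psi^u=-X^u,\qquad\ga\,\partial_u(X^u/\sigma^u_*)=-T^u/\sigma^u_* .
\]
Here $T^u\asymp T_1$ and $|X^0|\le|n|+1$. In the rest of the proof, constants do not depend on $T_1$. If $T_1$ is large, $X^u$ vanishes at some $u$ with $|u|\le C\ga(|n|+1)/T_1\le1$. For this $u$ we have $|\log(\psi^u/\psi^0)|\le C(n^2+1)/T_1$.

Let $Z^u$ be the Hopf-Cole transform of $N''$ for the new rapidities, normalized to agree with $Z''$ at $f'$. On the window, $Z^u\ge e^{-C|u|/\ga}Z''$. So its total initial mass $\mathsf M$ is at least $ce^{-C(|n|+1)/T_1}\m_\ga([n,n+1))$. Along subsequences, the data $Z^u/\mathsf M$ are localized and $T^u$ converges. By Proposition \ref{prop:loc}, $Z^u(f)/\mathsf M$ is tight in $(0,\infty)$. Finally,
\[
Z''(f)=Z^u(f)\,\frac{\psi^u}{\psi^0}\ge c\,\frac{Z^u(f)}{\mathsf M}\,e^{-C(n^2+1)/T_1}\,\m_\ga([n,n+1)),
\]
which tends to infinity once $C/T_1\le s/2$.
\end{proof}

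Suppose now that $\HH_\ep$ converges in law in $C((0,\infty)\times\RR)$. Then $Z(f)$ is tight for each $T_1$. Lemma \ref{lem:blow}, applied conditionally on the initial data, gives (ii). Hence $\n_\ep$ is tight in the vague topology. Let $\n$ be a subsequential limit. It is almost surely nonzero by Remark \ref{rmk:zero}. By sufficiency, the limit $\HH$ of $\HH_\ep$ is the Hopf-Cole solution started from $\n$. So $\n$ has the law of the vague limit of $e^{-\HH(t,x)}dx$ as $t\downarrow0$. This law does not depend on the subsequence, which proves (i) and completes the proof of Theorem \ref{thm:hom}.

\end{document}
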